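\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\bpartial}{\bar{\partial}}
\newcommand{\bz}{\bar{z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The form-type Calabi--Yau equation]
{Counterexamples to the solvability of the form-type Calabi--Yau equation on balanced manifolds}
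\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The form-type Calabi--Yau equation of Fu--Wang--Wu prescribes the volume form of a balanced metric through a scalar equation for the product of partial Laplacians. It has been conjectured to be solvable, up to a constant factor, on every compact balanced manifold. We disprove this in every dimension $n\geq 3$. On certain manifolds with trivial canonical bundle, and on the twistor space of every compact hyperk\"ahler manifold, the equation has no solution for a generic right hand side. We also prove complementary existence theorems, and determine exactly when the conjecture holds in a family of Calabi--Yau manifolds containing Nakamura's threefold.

{\em Mathematics Subject Classification (MSC2020):} 35J60, 32Q25, 53C55, 58J05.
\end{abstract}

\maketitle

\section{Introduction}

The Calabi--Yau theorem was carried over to Gauduchon metrics by Sz\'ekelyhidi--Tosatti--Weinkove~\cite{STW17}, by means of a Monge--Amp\`ere equation for $(n-1)$-plurisubharmonic functions. For {\em balanced} metrics, that is, Hermitian metrics with $d\omega^{n-1}=0$, the corresponding equation goes back to Fu--Wang--Wu~\cite{FWW10,FWW15}.

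Let $M$ be a compact connected complex manifold of dimension $n\geq3$ with Hermitian metrics $\omega$ and $\omega_0$. Write $dd^c=\ii\partial\bpartial$ and
\[ Lu=dd^c(u\,\omega^{n-2}). \]
Given $F\in C^\infty(M)$, one looks for a real function $u\in C^\infty(M)$ and a constant $b$ such that
\begin{equation}\label{FWW}
 \omega_u^{n-1}:=\omega_0^{n-1}+Lu>0,\qquad \omega_u^n=e^{F+b}\,\omega^n .
\end{equation}
Here we use that a positive $(n-1,n-1)$ form is the $(n-1)$-th power of a unique Hermitian metric~\cite{Michelsohn}. If $\omega_0$ is balanced then so is $\omega_u$, and \eqref{FWW} prescribes its Chern--Ricci form. The expected analogue of Yau's theorem is the following; see Tosatti~\cite[Section 4]{Tosatti}.

\begin{conjecture}\label{conj}
If $\omega_0=\omega$ is balanced, then \eqref{FWW} has a solution $(u,b)$ for every $F\in C^\infty(M)$.
\end{conjecture}

Equation~\eqref{FWW} was solved in \cite{FWW15} when $\omega$ is K\"ahler with nonnegative orthogonal bisectional curvature, and by Tosatti--Weinkove~\cite{TW17} for all K\"ahler $\omega$. The estimates of \cite{STW17}, which build on \cite{TW19}, cover the astheno-K\"ahler case $dd^c\omega^{n-2}=0$. George~\cite{George} treated the case $dd^c\omega^{n-2}\leq0$. A balanced metric which satisfies one of these conditions is K\"ahler.

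In terms of the complex Hessian of $u$, \eqref{FWW} is an equation for the product of the partial Laplacians $\sum_{i\neq j}\lambda_i$, with additional terms which are linear in $\nabla u$ and in $u$. General symmetric functions of partial Laplacians with such terms were studied by George--Guan--Qiu~\cite{GGQ}; see also Guan--Nie~\cite{GN}. The estimates in \cite{GGQ} need a rank condition which the product just fails to satisfy, and the existence theorem there for closed manifolds does not allow the term in $u$.

We show that this term makes Conjecture~\ref{conj} false. Let $\cI_n=(0,\infty)$ for odd $n$, and $\cI_n=\{\frac\pi2,\pi,\frac{3\pi}2,\ldots\}$ for even $n$. Recall that a set is {\em meagre} if it is a countable union of nowhere dense sets. In an open subset of a Fr\'echet space the complement of a meagre set is dense.

\begin{theorem}\label{th-main}
For every $n\geq3$ there is an explicit family of compact complex $n$-manifolds $M_\ell$, $\ell\in\cI_n$, with holomorphically trivial canonical bundle and a balanced Chern--Ricci flat metric $\omega$, such that the following holds for every Hermitian metric $\omega_0$ on $M_\ell$.
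\begin{enumerate}
\item[(i)] If $\ell\in\pi\Z$, the set of $F$ for which \eqref{FWW} has a solution $(u,b)$ is meagre in $C^\infty(M_\ell)$.
\item[(ii)] If $\ell\notin\pi\Z$, then for every $F\in C^\infty(M_\ell)$ equation~\eqref{FWW} has a solution for all sufficiently large $b$.
\end{enumerate}
In particular, Conjecture~\ref{conj} holds on $(M_\ell,\omega)$ if and only if $\ell\notin\pi\Z$.
\end{theorem}

No normalization, bound or symmetry is imposed on $u$ or $b$ in (i), and the functions $F$ without a solution can be arbitrarily small in $C^\infty$. For $n=3$, $M_{2\pi}$ is a holomorphically parallelizable threefold of Nakamura~\cite{Nakamura} with its Chern flat metric. In all dimensions $M_\pi$ is a double cover of $M_{\pi/2}$, so solvability is not preserved by finite covers. Part (ii) appears to give the first non-K\"ahler balanced metrics for which the conjecture is true.

The conjecture fails on simply connected manifolds too. Let $N$ be a compact connected hyperk\"ahler manifold of complex dimension $n-1$, with complex structures $I_1,I_2,I_3$ and K\"ahler forms $\omega_1,\omega_2,\omega_3$. Let $\nu=(\nu_1,\nu_2,\nu_3):\Sigma\to S^2$ be a nonconstant holomorphic map from a compact connected Riemann surface with area form $\sigma$. The pull-back by $\nu$ of the twistor family of $N$ \cite{HKLR} is a complex manifold $M=\Sigma\times N$, whose fibres carry the complex structures $\sum\nu_aI_a$. The product metric
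\begin{equation}\label{twistor}
 \omega=\sigma+\sum\nu_a\omega_a
\end{equation}
is balanced; compare \cite{KV}. When $\nu$ is the identity, $M$ is the twistor space of $N$. Let $\cK_0$ be the kernel of the operator $\Delta+|\nabla\nu|^2$ on $\Sigma$. It contains $\nu_1,\nu_2,\nu_3$, and for the twistor space it is spanned by them.

\begin{theorem}\label{th-twistor}
Let $\omega$ be the metric \eqref{twistor} on $M=\Sigma\times N$ and let $\omega_0$ be any Hermitian metric.
\begin{enumerate}
\item[(i)] The set of $F$ for which \eqref{FWW} has a solution is meagre in $C^\infty(M)$.
\item[(ii)] For every $F\in C^\infty(M)$ and all sufficiently large $b$ there is $v\in\cK_0$ such that \eqref{FWW} has a solution with $F+v$ in place of $F$.
\end{enumerate}
\end{theorem}

Thus the twistor space of a K3 surface is a counterexample, and three additional parameters suffice to repair the conjecture on it.

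The negative statements follow from a general obstruction, which involves the space of real functions
\[ \cK=\{v\in C^\infty(M): dd^c(v\,\omega^{n-2})=0\}. \]
When $dd^c\omega^{n-2}\leq0$, the maximum principle shows that $\cK$ contains only constants. By the {\em class} of $\omega_0$ we mean the set of Hermitian metrics $\eta$ such that $\eta^{n-1}-\omega_0^{n-1}$ is $dd^c$-exact, with the $C^\infty$ topology.

\begin{theorem}\label{th-obstruction}
Let $(M,\omega)$ be a compact connected Hermitian manifold of dimension $n\geq3$ with $\dim\cK\geq2$.
\begin{enumerate}
\item[(a)] For each $\omega_0$, the set of $F$ for which \eqref{FWW} has a solution is meagre in $C^\infty(M)$.
\item[(b)] For each $F$, the set of $\omega_0$ for which \eqref{FWW} has a solution is meagre in every class.
\end{enumerate}
\end{theorem}

Part (b) with $F=0$ concerns the Ricci flat problem, which motivated \cite{FWW10}. It shows that on $M_\pi$, for a generic balanced metric $\omega_0$ in any given class, none of the metrics $\omega_u$ is Chern--Ricci flat.

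The mechanism is easy to see on a twistor space with round $\sigma$ and $\omega_0=\omega$. For functions on $S^2$, equation~\eqref{FWW} becomes the Christoffel problem for $\Delta u+2u$, whose solvability requires $\int_{S^2}e^F\nu\,\sigma=0$. Since \eqref{FWW} has no comparison principle, this says nothing about solutions which vary along $N$. To exclude all solutions we use that the equation is invariant under $u\mapsto u+v$, $v\in\cK$, so that modulo $\cK$ it has Fredholm index $1-\dim\cK$.

The use of a negative index is the idea behind Smale's theorem~\cite{Smale}. Part (b) needs in addition a second variation argument, because changing $\omega_0$ in its class need not make the linearization surjective. The operator $\Delta+|\nabla\nu|^2$ and its kernel appear, for $n=3$, in the work of Fei--Huang--Picard~\cite{FHP} on the Strominger system. The kernel on $M_\pi$ comes from functions which are known to affect the cohomology of Nakamura's threefolds~\cite{AK}. Obstructions caused by translation invariance, and their removal by an exponential factor, have a precedent in the study of Weingarten curvatures by Guan--Guan~\cite{GG} and Sheng--Trudinger--Wang~\cite{ShTW}. Our existence proofs use an adiabatic limit, in the spirit of Fine~\cite{Fine}.

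We should make clear what is not proved. The counterexamples concern the scalar equation \eqref{FWW}. They do not rule out balanced metrics of prescribed volume form obtained from general $(n-2,n-2)$ forms in place of $u\,\omega^{n-2}$. The manifolds and the metrics $\omega$ are explicit, but the data without a solution are produced by Baire's theorem. Nor do we claim that nonexistence survives a perturbation of $\omega$.

Section~\ref{S-kernel} constructs the examples and computes $L$ on functions of the base. Section~\ref{S-non} contains the proof of Theorem~\ref{th-obstruction}. Uniform estimates for the linearized equation are obtained in Section~\ref{S-linear}, and are applied in Section~\ref{S-exist} to complete the proofs of Theorems~\ref{th-main} and \ref{th-twistor}.

\section{The kernel of $L$}\label{S-kernel}

Put $m=n-1$. In a local $\omega$-unitary coframe $\theta^0,\ldots,\theta^m$ we represent a real $(m,m)$ form $\Psi$ by the Hermitian matrix
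\[ [\Psi]^{j\bar k}=\frac{n\,\ii\theta^j\wedge\bar\theta^k\wedge\Psi}{\omega^n}. \]
For a Hermitian metric $\eta$ we have $\det[\eta^m]=(\eta^n/\omega^n)^m$. Hence \eqref{FWW} is equivalent to
\begin{equation}\label{det}
 \log\det[\omega_0^m+Lu]=m(F+b),\qquad [\omega_0^m+Lu]>0 .
\end{equation}
If $dd^cu=\ii\sum u_{j\bar k}\theta^j\wedge\bar\theta^k$, then
\begin{equation}\label{symbol}
 m[Lu]^{j\bar k}=\delta_{jk}\sum_iu_{i\bar i}-u_{k\bar j}+\text{terms linear in $u$ and $\nabla u$}.
\end{equation}
So \eqref{det} is elliptic, its $C^3$ solutions with smooth data are smooth, and $\cK$ is finite dimensional.

All our examples are holomorphic submersions $\varpi:M\to\Sigma$ with connected fibres over a compact Riemann surface. We identify functions and forms on $\Sigma$ with their pull-backs. The metric is $\omega=\sigma+\omega_V$, where $\sigma$ is an area form on $\Sigma$ and $\omega_V$ is a semipositive $(1,1)$ form of rank $m$ such that
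\begin{equation}\label{fibred}
 \sigma\wedge d\omega_V=0,\qquad d\omega_V^m=0 .
\end{equation}
The first condition says that the fibres are K\"ahler. It implies that $U\sigma\wedge\omega_V^j$ is closed for all $j\ge 0$ and $U\in C^\infty(\Sigma)$. Expanding $\omega^m$ and $\omega^{m-1}$, we find that $\omega$ is balanced and that
\begin{equation}\label{LU}
 LU=dd^c(U\omega_V^{m-1}),\qquad U\in C^\infty(\Sigma).
\end{equation}

\begin{definition}\label{def-red}
A fibration as above is {\em reducible} if there are linear differential operators $J_1,\ldots,J_m$ on $\Sigma$, and near each point of $M$ a unitary coframe with $\sigma=\ii\theta^0\wedge\bar\theta^0$, such that
\begin{equation}\label{reducible}
 m[LU]=\diag(0,J_1U,\ldots,J_mU)\qquad\text{for all }U\in C^\infty(\Sigma).
\end{equation}
\end{definition}

We now define $M_\ell$. Let $a=\log\frac{3+\sqrt5}{2}$, so that $0<a<1$. Since $e^{\pm a}$ are the eigenvalues of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, the matrix $\diag(e^{-a},e^a)$ preserves a lattice $\Lambda_0\subset\R^2$. Put $\Lambda=\Lambda_0+\ii\Lambda_0\subset\C^2$ and let $k$ be the integer part of $m/2$. Consider the torus
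\[ T=(\C^2/\Lambda)^k\quad(n\text{ odd}),\qquad T=(\C^2/\Lambda)^k\times\C/\Z[\sqrt{-1}]\quad(n\text{ even}), \]
with coordinates $(p_j,q_j)$ on the $j$-th factor and, for even $n$, $r$ on the last one. For odd $n$ everything involving $r$ is to be omitted below. On $\C\times T$, with $z=x+\ii y$ on $\C$, we declare
\begin{equation}\label{coframe}
 dz,\qquad e^xdp_j,\quad e^{-x}dq_j\quad(1\leq j\leq k),\qquad \vartheta=dr+e^zd\bar p_1
\end{equation}
to be a unitary coframe of type $(1,0)$. This almost complex structure is integrable, since $z,p_j,q_j,r+e^z\bar p_1$ are local holomorphic coordinates. Let
\[ \gamma_1(z,p_j,q_j,r)=(z+a,\,e^{-a}p_j,\,e^aq_j,\,r). \]
For odd $n$ let $\gamma_2$ be the translation of $z$ by $\ii\ell$. For even $n$ let $\gamma_2$ fix $p_j,q_j$ for $j\geq2$ and act on the other coordinates by
\[ (z,p_1,q_1,r)\mapsto(z+\ii\ell,\ \bar\tau p_1,\ \bar\tau q_1,\ \tau^2r),\qquad \tau=e^{\sqrt{-1}\ell}. \]
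This is well defined because $\tau^4=1$. The two maps commute. They multiply each form in \eqref{coframe} by a constant of modulus one, and they preserve the wedge product $\Omega$ of these forms. We set
\[ M_\ell=(\C\times T)/\langle\gamma_1,\gamma_2\rangle,\qquad \Sigma=\C/(a\Z+\ii\ell\Z),\qquad \sigma=\ii dz\wedge d\bz , \]
and let $\omega$ be the metric defined by \eqref{coframe}. The $(n,0)$ form $\Omega$ is closed, since $d\vartheta=e^zdz\wedge d\bar p_1$, and it has constant length. Hence the canonical bundle is trivial and $\omega$ is Chern--Ricci flat.

\begin{lemma}\label{lem-solv}
The fibration $M_\ell\to\Sigma$ is reducible, with
\[ J_j=J+e_j\partial_x,\qquad J=\partial_z\partial_{\bz}+1,\qquad e_j\in\{-1,0,1\}. \]
If $\ell\in\pi\Z$, then $\cos2y$ and $\sin2y$ belong to $\cK$.
\end{lemma}

\begin{proof}
Write $\alpha_j=\ii dp_j\wedge d\bar p_j$, $\beta_j=\ii dq_j\wedge d\bar q_j$ and $\delta=\ii\vartheta\wedge\bar\vartheta$, so that
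\begin{equation}\label{omV}
 \omega_V=\sum_j(e^{2x}\alpha_j+e^{-2x}\beta_j)+\delta .
\end{equation}
The form $\alpha_1\wedge\delta=\alpha_1\wedge\ii dr\wedge d\bar r$ is closed, and every term of $d\omega_V$ contains $dz$ or $d\bz$. This gives \eqref{fibred}.

The form $\omega_V^{m-1}/(m-1)!$ is the sum of the $m$ products $\Pi$ obtained by leaving out one term of \eqref{omV}. By \eqref{LU} we have to compute $\sum_\Pi dd^c(U\Pi)$. Suppose that $n$ is odd, or that $\Pi$ contains both $\alpha_1$ and $\delta$. Then $\Pi$ is $e^{\pm2x}$ times a closed form, and so
\[ dd^c(U\Pi)=e^{\mp2x}(e^{\pm2x}U)_{z\bz}\,\sigma\wedge\Pi=(JU\pm U_x)\,\sigma\wedge\Pi . \]
For even $n$ two products remain, namely
\[ \Pi'=\alpha_1\wedge\Theta,\qquad \Pi''=e^{-2x}\delta\wedge\Theta,\qquad\text{where }\ \Theta=\beta_1\wedge\prod_{j\geq2}\alpha_j\wedge\beta_j . \]
Since $\partial\vartheta=0$ and $\bpartial\vartheta=e^zdz\wedge d\bar p_1$, a smooth function $f$ of $x,y$ satisfies
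\[ \bpartial(f\vartheta\wedge\bar\vartheta)=f_{\bz}\,d\bz\wedge\vartheta\wedge\bar\vartheta+fe^z\,dz\wedge d\bar p_1\wedge\bar\vartheta . \]
Applying $\partial$ and using $\partial\bar\vartheta=e^{\bz}d\bz\wedge dp_1$ we obtain
\[ dd^c(f\delta)=\sigma\wedge(f_{z\bz}\,\delta+fe^{2x}\alpha_1). \]
With $f=e^{-2x}U$ this yields
\[ dd^c(U\Pi'+U\Pi'')=JU\,\sigma\wedge\Pi'+(JU-U_x)\,\sigma\wedge\Pi'' . \]
Thus \eqref{reducible} holds in the coframe \eqref{coframe}. Finally, $\cos2y$ and $\sin2y$ are annihilated by $J$ and $\partial_x$, and they are defined on $\Sigma$ when $\ell\in\pi\Z$.
\end{proof}

We turn to the metric \eqref{twistor}. The holomorphic map $\nu$ is harmonic, so
\[ dd^c\nu_a=-\nu_a\rho,\qquad \rho=\sum_c\ii\partial\nu_c\wedge\bpartial\nu_c . \]
The form $\rho$ is positive away from the finitely many critical points of $\nu$. Define $JU=(dd^cU+U\rho)/\sigma$. This operator is self-adjoint in $L^2(\Sigma,\sigma)$, and its kernel is $\cK_0$. For $n=3$ the next lemma is essentially contained in \cite{FHP}.

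\begin{lemma}\label{lem-tw}
The fibration $\Sigma\times N\to\Sigma$ is reducible with $J_1=\cdots=J_m=J$. In particular $\cK_0\subset\cK$ and $\dim\cK\geq3$.
\end{lemma}

\begin{proof}
Here $\omega_V=\sum\nu_a\omega_a$. We have $d\omega_V=\sum d\nu_a\wedge\omega_a$, and $\omega_V^m/m!$ is the volume form of $N$, so \eqref{fibred} holds.

The $(1,1)$ part of $\omega_a$ on $M$ is $\nu_a\omega_V$. Applying the Hodge star of $N$, we see that the $(m-1,m-1)$ part of $\omega_a^{m-1}$ is $\nu_a\omega_V^{m-1}$. As $\omega_a^{m-1}$ is closed,
\[ \partial(\nu_a\omega_V^{m-1})=-\bpartial\big((\omega_a^{m-1})^{m,m-2}\big). \]
Therefore $L\nu_a=0$ by \eqref{LU}.

Now consider $U\mapsto LU-(dd^cU+U\rho)\wedge\omega_V^{m-1}$. By \eqref{LU} its value at a point depends linearly on the $1$-jet of $U$, and it vanishes for $U=\nu_a$. Where $d\nu\neq0$, the $1$-jets of $\nu_1,\nu_2,\nu_3$ form a basis of the space of $1$-jets. Hence
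\[ LU=JU\,\sigma\wedge\omega_V^{m-1} \]
at those points, and everywhere by continuity. This is \eqref{reducible}.
\end{proof}

\section{Nonexistence}\label{S-non}

The following lemma allows us to treat all solutions at once, without a priori estimates or uniqueness. Analytic means real analytic.

\begin{lemma}\label{lem-select}
Let $\cP,\cX,\cY$ be separable Hilbert spaces, let $\cO\subset\cP\times\cX$ be open, and let $\Phi:\cO\to\cY$ be analytic. There are countably many analytic maps $\xi_i:\cO_i\to\cX$, defined on open subsets of $\cP$ and with graphs in $\cO$, which have the following property. If $\Phi(\lambda,\xi)=0$ and $D_\xi\Phi(\lambda,\xi)$ is Fredholm, then $\lambda\in\cO_i$ and $\Phi(\lambda,\xi_i(\lambda))=0$ for some $i$.
\end{lemma}

\begin{proof}
First let $\cX=\R^d$. We use induction on $d$, the case $d=0$ being trivial. Since $\cO$ is a countable union of products of balls, we may assume that it is one such product. The parameters $\lambda$ with $\Phi(\lambda,\cdot)\equiv0$ are accounted for by a constant map. For any other $\lambda$, the analytic map $\Phi(\lambda,\cdot)$ vanishes to finite order at each of its zeros $\xi$. So there are a multi-index $\alpha$, an index $j$ and an element $e$ of a fixed orthonormal basis of $\cY$ such that $h=\langle\partial_\xi^\alpha\Phi,e\rangle$ satisfies
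\[ h(\lambda,\xi)=0,\qquad \frac{\partial h}{\partial\xi^j}(\lambda,\xi)\neq0 . \]
There are countably many triples $(\alpha,j,e)$. For each of them, by the implicit function theorem, the set defined by these two conditions is a countable union of analytic graphs which express $\xi^j$ through $\lambda$ and the other $d-1$ variables. We apply the induction hypothesis to the restriction of $\Phi$ to each graph.

In general, by second countability it is enough to account for the zeros in a neighbourhood of a zero $(\lambda_0,\xi_0)$ at which $A=D_\xi\Phi$ is Fredholm. Let $Q$ be the orthogonal projection onto the range of $A$. Near $(\lambda_0,\xi_0)$ the equation $Q\Phi=0$ is equivalent to
\[ \xi=\xi_0+t+g(\lambda,t),\qquad t\in\ker A, \]
where $g$ is an analytic map into $(\ker A)^\perp$. The first case applies to $(\lambda,t)\mapsto\Phi(\lambda,\xi_0+t+g(\lambda,t))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-obstruction}]
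Fix an integer $s>n+2$, so that the Sobolev space $\cY=H^s(M)$ is an algebra contained in $C^2(M)$. Adding an element of $\cK$ to $u$ does not change \eqref{det}. We may therefore look for $\xi=(u,b)$ in
\[ \cX=\Big\{u\in H^{s+2}(M):\int_Muv\,\omega^n=0\text{ for all }v\in\cK\Big\}\times\R . \]
For (a) let $\cP^\infty=C^\infty(M)$ and
\[ \Phi(\lambda,u,b)=\log\det[\omega_0^m+Lu]-m(\lambda+b). \]
For (b) fix a metric $\omega_0$ in the class, let $\cP^\infty$ be the space of smooth real $dd^c$-exact $(m,m)$ forms, and put
\[ \Phi(\lambda,u,b)=\log\det[\omega_0^m+\lambda+Lu]-m(F+b). \]
This $\cP^\infty$ is closed in the $C^\infty$ topology by the Hodge decomposition for Bott--Chern cohomology~\cite{Schweitzer}. The class of $\omega_0$ is identified with an open subset of it.

In both cases let $\cP$ be the closure of $\cP^\infty$ in $H^s$. The map $\Phi$ is analytic on the open set $\cO$ where the matrix under the determinant is positive.

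Let $(\lambda,\xi)$ be a zero of $\Phi$ with $\lambda\in\cP^\infty$. Then $u$ is smooth, and so is the positive form $\eta^m$ under the determinant. For a real $(m,m)$ form $\Xi$ write
\[ \tr_\eta\Xi=\tr\big([\eta^m]^{-1}[\Xi]\big)=\frac{n\,\eta\wedge\Xi}{\eta^n},\qquad |\Xi|_\eta^2=\tr\big(([\eta^m]^{-1}[\Xi])^2\big). \]
The derivative $A=D_\xi\Phi(\lambda,\xi)$ is
\[ A(\dot u,\dot b)=\tr_\eta L\dot u-m\dot b . \]
By \eqref{symbol}, $\tr_\eta L:H^{s+2}\to H^s$ is a scalar elliptic operator of second order with real coefficients, so it has index zero. Restricting it to a subspace of codimension $\dim\cK$ and adding the variable $\dot b$, we see that $A:\cX\to\cY$ is Fredholm of index $1-\dim\cK<0$. In particular $A$ is not surjective. A distribution which annihilates the range of $A$ annihilates the whole range of $\tr_\eta L$, because $L$ vanishes on $\cK$, and is therefore smooth. So there is a smooth function $w$, positive somewhere, with
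\begin{equation}\label{coker}
 \int_Mw\,A\dot\xi\;\omega^n=0\qquad\text{for all }\dot\xi\in\cX .
\end{equation}

By Lemma~\ref{lem-select}, the parameters in $\cP^\infty$ which admit a solution are covered by the sets
\[ Z_i=\{\lambda\in\cO_i\cap\cP^\infty:\Phi(\lambda,\xi_i(\lambda))=0\}. \]
Each $Z_i$ is relatively closed in an open subset of $\cP^\infty$, so it suffices to show that it has no interior point. Suppose that $\lambda$ is one, and take $\eta$, $A$, $w$ at $(\lambda,\xi_i(\lambda))$. For $\dot\lambda\in\cP^\infty$ and small $t$ we have
\begin{equation}\label{family}
 \Phi(\lambda+t\dot\lambda,\ \xi_i(\lambda+t\dot\lambda))=0 .
\end{equation}
Let $\dot\xi=(\dot u,\dot b)$ and $\ddot\xi$ be the first two derivatives of $\xi_i(\lambda+t\dot\lambda)$ at $t=0$. Note that $\dot\xi$ is linear in $\dot\lambda$.

In case (a), differentiating \eqref{family} gives $A\dot\xi=m\dot\lambda$. The choice $\dot\lambda=w$ contradicts \eqref{coker}.

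In case (b), differentiating once and twice gives
\begin{equation}\label{variations}
 A\dot\xi=-\tr_\eta\dot\lambda,\qquad A\ddot\xi=|\dot\lambda+L\dot u|_\eta^2 .
\end{equation}
From \eqref{coker} we obtain
\begin{equation}\label{second}
 \int_Mw\,|\dot\lambda+L\dot u|_\eta^2\,\omega^n=0\qquad\text{for all }\dot\lambda\in\cP^\infty .
\end{equation}
We shall violate this identity with a rapidly oscillating $\dot\lambda$.

Choose a small coordinate ball on which $w>0$ and a real coordinate function $\psi$ on it. Take an $\eta$-unitary coframe $\zeta^0,\ldots,\zeta^m$ there with $\zeta^0$ proportional to $\partial\psi$, and put $\eta_j=\ii\zeta^j\wedge\bar\zeta^j$. Since $m\geq2$ we can define
\[ \varphi=(\eta_1-\eta_2)\wedge\prod_{j=3}^m\eta_j,\qquad \Theta=\ii\partial\psi\wedge\bpartial\psi\wedge\varphi . \]
The $(m,m)$ form $\Theta$ vanishes nowhere in the ball, and $\tr_\eta\Theta=0$.

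Let $d=\dim\ker A$ and fix a $(d+1)$-dimensional space $E$ of smooth real functions with compact support in the ball. For $\chi\in E$ with $\|\chi\|_{L^2}=1$ and $R\geq1$ set
\[ \dot\lambda=-R^{-2}dd^c\big(\chi\cos(R\psi)\varphi\big)=\chi\cos(R\psi)\,\Theta+O(R^{-1}). \]
The error is uniform on $M$ and in $\chi$. For each $R$ the map $\chi\mapsto\dot\xi$ is linear on $E$, so we can choose $\chi=\chi_R$ such that $\dot\xi$ is orthogonal to $\ker A$ in $L^2\times\R$. The elliptic estimate and \eqref{variations} then give
\[ \|L\dot u\|_{L^2}\leq C\|A\dot\xi\|_{L^2}=C\|\tr_\eta\dot\lambda\|_{L^2}=O(R^{-1}). \]
Along a sequence $R\to\infty$, the functions $\chi_R$ converge in $E$ to some $\chi\neq0$. By the Riemann--Lebesgue lemma the integral in \eqref{second} tends to
\[ \frac12\int_Mw\,\chi^2|\Theta|_\eta^2\,\omega^n>0 . \]
This contradiction completes the proof.
\end{proof}

Theorem~\ref{th-obstruction}(a), together with Lemmas~\ref{lem-solv} and \ref{lem-tw}, proves part (i) of Theorems~\ref{th-main} and \ref{th-twistor}.

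\begin{remark}
The space of forms $Lu$, and the dimension of $\cK$, depend only on the conformal class of $\omega$. So the obstruction cannot be removed by a conformal change of $\omega$.
\end{remark}

\section{The linear estimates}\label{S-linear}

In this section $\varpi:M\to\Sigma$ is a reducible fibration. We fix a positive function $P\in C^\infty(M)$ and a function $U\in C^\infty(\Sigma)$ with $J_jU>0$ for all $j$. In the coframes of Definition~\ref{def-red}, and for $0<\eps\leq1$, put
\[ B=\diag(P,J_1U,\ldots,J_mU),\qquad S_\eps=\diag(1,\sqrt\eps,\ldots,\sqrt\eps), \]
and write $[\Psi]_\eps=S_\eps[\Psi]S_\eps$. These objects are globally defined, since they involve only $P$, $[LU]$ and the line spanned by $\theta^0$.

The entry $[\Psi]^{0\bar0}$ is the ratio of the restrictions of $\Psi$ and $\omega^m$ to a fibre. As the fibres are K\"ahler, $\Delta_Vu:=[Lu]^{0\bar0}$ is a positive constant times the Laplacian along the fibres. We study the operator
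\begin{equation}\label{T}
 T_\eps u=\tr\big(B^{-1}[Lu]_\eps\big)=P^{-1}\Delta_Vu+\eps Du,\qquad Du=\sum_{j=1}^m\frac{[Lu]^{j\bar j}}{J_jU}.
\end{equation}
By \eqref{symbol} and $m\geq2$, the operator $D$ is elliptic on $M$. It maps $C^\infty(\Sigma)$ to itself, where it acts as the elliptic operator
\[ D_\Sigma\phi=\frac1m\sum_{j=1}^m\frac{J_j\phi}{J_jU}. \]

Let $\langle f\rangle\in C^\infty(\Sigma)$ be the average of $f$ over the fibres with respect to $\omega^m$, and put
\[ \cE f=\langle Pf\rangle/\langle P\rangle . \]
Then $\cE$ is the orthogonal projection in $L^2(M,P\omega^n)$ onto the functions on $\Sigma$, and
\begin{equation}\label{ET}
 \cE T_\eps=\eps\,\cE D .
\end{equation}
We call a vector field on $M$ {\em projectable} if it is a lift of a vector field on $\Sigma$; vertical fields are included. The flow of such a field $X$ maps fibres to fibres. Differentiation under the integral sign gives a smooth function $\kappa_X$ such that
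\begin{equation}\label{commute}
 X(\cE f)=\cE(Xf+\kappa_Xf).
\end{equation}

Choose finitely many vertical fields $V_\alpha$ which span the vertical bundle, and finitely many projectable fields $X_i$ which span $TM$. Write $\|\cdot\|_s$ for the $H^s$ norm, $s\geq0$ an integer, and define
\[ \|f\|_{s,\eps}=\|f\|_s+\sum_Y\|Yf\|_s+\sum_{Y,Y'}\|YY'f\|_s , \]
where $Y,Y'$ run through the fields $V_\alpha$ and $\sqrt\eps X_i$. In what follows, constants may depend on $s$ but not on $\eps$.

Say that a family of operators is {\em uniform} if it is a linear combination of $1$, $Y$ and $YY'$ whose coefficients are bounded in $C^\infty$ independently of $\eps$. Such a family is uniformly bounded from $\|\cdot\|_{s,\eps}$ to $\|\cdot\|_s$. Its commutator with $X_i$ is again uniform, because $[X_i,V_\alpha]$ is vertical.

All entries of $[Lf]_\eps$ are uniform operators applied to $f$. Indeed, the $0\bar0$ entry involves only vertical derivatives. The $0\bar j$ entries and their conjugates carry the factor $\sqrt\eps$, and by \eqref{symbol} each of their second order terms contains a vertical derivative. The remaining entries carry the factor $\eps$. Thus $T_\eps$ is uniform, and
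\begin{equation}\label{bounds}
 \|[Lf]_\eps\|_s+\sqrt\eps\,\|f\|_{s+1}+\|\cE f\|_{s,\eps}\leq C\|f\|_{s,\eps},
\end{equation}
where the last term on the left is estimated by \eqref{commute}.

\begin{lemma}\label{lem-apriori}
For all small $\eps$, every $f\in H^{s+2}(M)$ with $\cE f=0$ satisfies
\[ \|f\|_{s,\eps}\leq C\|T_\eps f\|_s,\qquad \|\cE Df\|_s\leq C\|f\|_{s+1}. \]
\end{lemma}

\begin{proof}
Integration by parts in \eqref{T} gives
\[ -\int_Mf\,T_\eps f\,P\omega^n\geq c\|\nabla_Vf\|_0^2+c\eps\|\nabla f\|_0^2-C\eps\|f\|_0^2 , \]
where $\nabla_V$ is the gradient along the fibres. Since $\cE f=0$, the Poincar\'e inequality on the fibres gives $\|f\|_0\leq C\|\nabla_Vf\|_0$. Hence for small $\eps$
\begin{equation}\label{coercive}
 -\int_Mf\,T_\eps f\,P\omega^n\geq c\big(\|f\|_0^2+\eps\|\nabla f\|_0^2\big),
\end{equation}
and in particular $\|f\|_0\leq C\|T_\eps f\|_0$.

Take local coordinates $(z,t)$ in which $\varpi(z,t)=z$, and substitute $z=\sqrt\eps\,z'$. In the variables $(z',t)$ the operator $T_\eps$ is elliptic uniformly in $\eps$, and the coefficients of $T_\eps$ and of the fields $Y$ are uniformly bounded in $C^1$. We sum the squares of the interior $H^2$ estimates over balls of a fixed radius with bounded overlap, and obtain
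\[ \|f\|_{0,\eps}\leq C(\|T_\eps f\|_0+\|f\|_0). \]
This proves the first estimate for $s=0$.

Assume it for $s$, and let $f\in H^{s+3}$ with $\cE f=0$. By \eqref{commute}, the function $f_i=X_if+\cE(\kappa_{X_i}f)$ satisfies $\cE f_i=0$. Moreover
\[ T_\eps f_i=X_iT_\eps f+[T_\eps,X_i]f+T_\eps\cE(\kappa_{X_i}f). \]
Apply the induction hypothesis to $f_i$, use \eqref{bounds}, and then apply the induction hypothesis to $f$. This gives
\[ \|X_if\|_{s,\eps}\leq C\|T_\eps f\|_{s+1}+C\|f\|_{s,\eps}\leq C\|T_\eps f\|_{s+1}. \]
Since $\|f\|_{s+1,\eps}\leq C\|f\|_{s,\eps}+C\sum_i\|X_if\|_{s,\eps}$, the induction is complete.

For the second estimate, recall that $D$ preserves $C^\infty(\Sigma)$. After subtracting from $D$ a sum of products $XX'$ of projectable fields, we may thus arrange that its symbol vanishes on $\varpi^*T^*\Sigma$. What is left is a sum of products $VX''$, with $V$ vertical and $X''$ arbitrary, plus an operator of first order. By \eqref{commute} and $\cE f=0$,
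\[ \cE(XX'f)=-X\cE(\kappa_{X'}f)-\cE(\kappa_XX'f),\qquad \cE(VX''f)=-\cE(\kappa_VX''f). \]
All these terms are bounded in $H^s$ by $C\|f\|_{s+1}$.
\end{proof}

\begin{lemma}\label{lem-inverse}
Let $W\subset C^\infty(\Sigma)$ be a finite dimensional space with
\begin{equation}\label{span}
 D_\Sigma\big(C^\infty(\Sigma)\big)+W=C^\infty(\Sigma).
\end{equation}
For each $s$ and all small $\eps$ there is a linear map $g\mapsto(u_g,v_g)$ from $H^s(M)$ to $H^{s+2}(M)\times W$ such that
\[ T_\eps u_g-mv_g=g,\qquad \|[Lu_g]_\eps\|_s+\|v_g\|_s\leq C\|g\|_s . \]
\end{lemma}

\begin{proof}
By \eqref{coercive} and the Lax--Milgram theorem on $\{f\in H^1:\cE f=0\}$, there is a unique $f$ in this space with $(1-\cE)(T_\eps f-g)=0$ in the sense of distributions. By \eqref{ET} this means
\begin{equation}\label{split}
 T_\eps f=g-g_0,\qquad g_0=\cE g-\eps\,\cE Df .
\end{equation}
By density, the second estimate in Lemma~\ref{lem-apriori} shows that $\cE D$ maps $H^{j+1}\cap\ker\cE$ to $H^j$ for all $j\geq0$. Elliptic regularity, applied repeatedly to \eqref{split}, gives $f\in H^{s+2}$. Lemma~\ref{lem-apriori} and \eqref{bounds} now yield
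\[ \|f\|_{s,\eps}\leq C\|g\|_s+C\eps\|f\|_{s+1}\leq C\|g\|_s+C\sqrt\eps\,\|f\|_{s,\eps}. \]
So for small $\eps$ both $\|f\|_{s,\eps}$ and $\|g_0\|_s$ are at most $C\|g\|_s$.

The function $g_0$ is defined on $\Sigma$. By \eqref{span} and ellipticity, the map $(\phi,v)\mapsto D_\Sigma\phi-mv$ from $H^{s+2}(\Sigma)\times W$ to $H^s(\Sigma)$ is onto. Fix a bounded right inverse and let $(\phi,v_g)$ be its value at $g_0$. Put $u_g=f+\phi/\eps$. By \eqref{reducible}, $T_\eps(\phi/\eps)=D_\Sigma\phi$ and $[L(\phi/\eps)]_\eps=[L\phi]$, which proves the lemma.
\end{proof}

\section{Existence}\label{S-exist}

For large $b$, equation~\eqref{FWW} on a reducible fibration is governed by an equation on the base.

\begin{theorem}\label{th-reduce}
Let $M\to\Sigma$ be reducible, let $\omega_0$ be a Hermitian metric, put $h=[\omega_0^m]^{0\bar0}$, and let $F\in C^\infty(M)$. Suppose that $U\in C^\infty(\Sigma)$ satisfies
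\begin{equation}\label{base}
 \prod_{j=1}^mJ_jU=G:=\frac{\langle e^{mF}\rangle}{\langle h\rangle},\qquad J_jU>0,
\end{equation}
and that a finite dimensional space $W$ satisfies \eqref{span}. Then for all sufficiently large $b$ there is $v\in W$ such that \eqref{FWW} has a solution with $F+v$ in place of $F$.
\end{theorem}

\begin{proof}
We use the notation of Section~\ref{S-linear} with $P=e^{mF}/G$, $\eps=e^{-b}$ and a fixed $s>n+2$. Then $\log\det B=mF$. Since $\det[\Psi]_\eps=\eps^m\det[\Psi]$, by \eqref{det} we have to solve
\begin{equation}\label{scaled}
 \log\det[\omega_0^m+Lu]_\eps=m(F+v),\qquad [\omega_0^m+Lu]_\eps>0 .
\end{equation}
As $\langle P\rangle=\langle h\rangle$, the equation $\Delta_Vf_0=P-h$ has a unique solution of mean zero on each fibre, and these solutions form a smooth function $f_0$ on $M$. For $u_0=mU/\eps+f_0$ we obtain from \eqref{reducible}
\[ [\omega_0^m+Lu_0]_\eps=B+E_\eps,\qquad \|E_\eps\|_s\leq C\sqrt\eps . \]
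Write
\[ \log\det(B+E)=mF+\tr(B^{-1}E)+Q(E). \]
Then $Q(0)=0$, and since $H^s$ is an algebra,
\[ \|Q(E)-Q(E')\|_s\leq C(\|E\|_s+\|E'\|_s)\|E-E'\|_s \]
for small $E$ and $E'$. With $u=u_0+u_g$ and $v=v_g$ from Lemma~\ref{lem-inverse}, the equation in \eqref{scaled} becomes
\[ g=-\tr(B^{-1}E_\eps)-Q\big(E_\eps+[Lu_g]_\eps\big). \]
If $C_1$ is large and $\eps$ is small, the right hand side maps the ball $\|g\|_s\leq C_1\sqrt\eps$ into itself with Lipschitz constant $O(\sqrt\eps)$. At its fixed point $[\omega_0^m+Lu]_\eps=B+O(\sqrt\eps)$ is positive. So $u\in H^{s+2}$ solves \eqref{scaled}, and it is smooth by elliptic regularity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}(ii)]
On the Fourier mode $e^{\sqrt{-1}(\alpha x+\beta y)}$ of $\Sigma$, where $\alpha\in\frac{2\pi}a\Z$ and $\beta\in\frac{2\pi}\ell\Z$, the operator $J$ acts as multiplication by $1-(\alpha^2+\beta^2)/4$. If $\alpha=0$ this number is not zero, because $\ell\notin\pi\Z$. If $\alpha\neq0$ then $|\alpha|>6$, because $a<1$, and
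\[ \frac{|\alpha|}{|1-(\alpha^2+\beta^2)/4|}\leq\frac{4|\alpha|}{\alpha^2-4}\leq\frac34 . \]
Thus $J:H^2(\Sigma)\to L^2(\Sigma)$ is invertible, and
\begin{equation}\label{gap}
 \|\partial_xJ^{-1}\|_{L^2\to L^2}\leq\tfrac34 .
\end{equation}

Both $1$ and $-1$ occur among the numbers $e_j$ of Lemma~\ref{lem-solv}. So for $G>0$ and $t\in\R$ the equation $\prod_j(\mu+e_jt)=G$ has a unique root $\mu=\mu(G,t)>|t|$. It depends smoothly on $(G,t)$, and
\[ \Big|\frac{\partial\mu}{\partial t}\Big|=\frac{\big|\sum e_j(\mu+e_jt)^{-1}\big|}{\sum(\mu+e_jt)^{-1}}\leq1 . \]
Equation~\eqref{base} is equivalent to $JU=\mu(G,U_x)$. By \eqref{gap} the map $f\mapsto\mu(G,\partial_xJ^{-1}f)$ is a contraction of $L^2(\Sigma)$. Its fixed point gives a solution $U=J^{-1}f\in H^2(\Sigma)$. As $\Sigma$ has real dimension two, $U_x\in L^p$ for all finite $p$. Hence $U\in W^{2,p}$, and $U$ is smooth by the Schauder estimates.

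Finally, $D_\Sigma$ is a positive function times $J+c\,\partial_x$, where the function $c$ is a weighted average of the $e_j$. Since $|c|\leq1$, \eqref{gap} shows that $D_\Sigma$ is invertible. Theorem~\ref{th-reduce} applies with $W=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-twistor}(ii)]
Let $G$ be as in \eqref{base}. Replacing $F$ by $F+v$ with $v\in\cK_0$ multiplies $G$ by $e^{mv}$, so by Lemma~\ref{lem-tw} equation~\eqref{base} becomes
\begin{equation}\label{christoffel}
 JU=e^vG^{1/m}.
\end{equation}
Every $v\in\cK_0$ satisfies $\int_\Sigma v\rho=0$, so it is positive somewhere unless it vanishes identically. Consequently the function
\[ v\mapsto\int_\Sigma e^vG^{1/m}\sigma \]
tends to infinity as $v\to\infty$ in the finite dimensional space $\cK_0$, and it attains its minimum at some $v_0$. At this point $e^{v_0}G^{1/m}$ is orthogonal to $\cK_0=\ker J$. Hence \eqref{christoffel} has a smooth solution $U$ for $v=v_0$.

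We have $D_\Sigma=(JU)^{-1}J$. Its range is the orthogonal complement of $\cK_0$ with respect to the positive measure $(JU)\sigma$. So \eqref{span} holds with $W=\cK_0$, and Theorem~\ref{th-reduce}, applied to $F+v_0$, finishes the proof.
\end{proof}

\end{document}
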